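\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\bspec}{\beta_{\mathrm{spec}}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\xtop}{x_{\mathrm{top}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Polynomially many moments determine a generic Sachdev--Ye--Kitaev Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
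\maketitle

\begin{abstract}
Cotler, Penington and Ranard proposed that a generic local Hamiltonian is determined by its spectrum, up to the evident symmetries. We prove the fermionic form of this statement for the Sachdev--Ye--Kitaev model. For every even $q\geq4$ and all large even $N$, the spectrum of a generic Hamiltonian of degree $q$ in $N$ Majorana fermions determines its couplings up to $O(N)$, and up to sign when $q\equiv2\pmod 4$. Although there are $2^{N/2}$ eigenvalues, a number of moments polynomial in $N$ is enough. We close with some open questions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $N$ and $q\geq 4$ be even. Let $\gamma_1,\dots,\gamma_N$ be Hermitian matrices of size $2^{N/2}$ with $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$, and let $V$ be the real vector space of Hamiltonians
\[
H=\mathrm{i}^{q/2}\sum_{a_1<\dots<a_q}J_{a_1\cdots a_q}\gamma_{a_1}\cdots\gamma_{a_q},\qquad J_{a_1\cdots a_q}\in\RR.
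\]
The group $O(N)$ acts on $V\cong\bigwedge^q\RR^N$ without changing eigenvalues. So does transposition, which agrees with an element of $O(N)$ up to the sign $(-1)^{q/2}$. Call $H$ and $H'$ \emph{equivalent} if they are related by these symmetries. Thus $H'\in O(N)H$ when $4\mid q$, and $H'\in\pm O(N)H$ otherwise. Our subject is the quantity
\[
\bspec(N,q):=\min\bigl(M:\tr H^2,\dots,\tr H^M\text{ determine a generic }H\in V\text{ up to equivalence}\bigr).
\]
Here \emph{generic} means outside a proper algebraic subset, and $H$ is to be distinguished from all inequivalent elements of $V$, generic or not. The quantity is finite exactly when the spectrum determines a generic $H$.

\subsection{Context on spectral determination; goals and motivation}

\paragraph{Locality from the spectrum.}
Two inequivalent local Hamiltonians with the same spectrum are called \emph{dual}. They describe the same dynamics in terms of different elementary degrees of freedom. Cotler, Penington and Ranard \cite{CPR} asked whether a generic local Hamiltonian has a dual, and argued that it should not. Their formalism is built on tensor products and does not directly cover fermions, which they take up separately in \cite[Section~6]{CPR}.

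\paragraph{The SYK model.}
With independent Gaussian couplings, $H$ is the Sachdev--Ye--Kitaev (SYK) model \cite{SY,MS}, the standard model of generic interacting fermions. Duals do occur in $V$. For example, take $q=4$ and put $Z_i=-\mathrm{i}\gamma_{2i-1}\gamma_{2i}$. Then $Z_1Z_2+Z_2Z_3$ and $Z_1Z_2+Z_3Z_4$ have the same spectrum, but they are $4$-forms of ranks $6$ and $8$.

\paragraph{Main goal.}
We want to decide whether a typical SYK Hamiltonian has a dual. A count of parameters cannot do this, since it would not even detect transposition. We also want a degree bound. The moments $\tr H^p$ supply just one $O(N)$-invariant in each degree, and we ask how many are needed to separate generic orbits.

\subsection{Results and methods}

\paragraph{Results.} We prove the following.

\begin{theorem*}[Degree bounds---Theorem~\ref{thm:main}]
For every even $q\geq4$ there are $C$ and $N_0$ such that, for all even $N\geq N_0$,
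\[
\binom Nq-\binom N2<\bspec(N,q)\leq N^{C}.
\]
In particular, an SYK Hamiltonian almost surely has no dual in $V$.
\end{theorem*}

The substance is the upper bound. We make no attempt to optimize $C$ or $N_0$.

\paragraph{Methods.}
We expand eigenvalues around Hamiltonians that are diagonal in the occupation basis, where $O(N)$ is broken to a torus. The terms of orders two and three contain quadratic and cubic invariants of that torus. These determine the perturbation, because the lattice of relations among the relevant weights is generated in degree three.

This local analysis is used twice. Combined with a sum rule, which shows that certain diagonal Hamiltonians have no duals at all, it gives an open set without duals. Carried out along a whole complex plane of diagonal Hamiltonians, it shows that the critical locus of the moments has codimension at least two. Analytic continuation then spreads uniqueness from the open set to almost all of $V$.

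\subsection{Prior art}

For qudits, the theorems of \cite{CPR} derive generic uniqueness in a given class from the existence of one suitable example. Such an example is found there numerically, for small translation-invariant chains. We know of no earlier uniqueness theorem for the spectrum of the SYK model, even up to finite ambiguity. Recent algorithms learn SYK couplings from Gibbs states \cite{AACH,SZ}. They assume that the operators $\gamma_a$ are given, whereas here only eigenvalues are available.

Several ingredients have precedents. Recovering phases from cubic invariants is the bispectrum method; see \cite{Ban}, and see \cite{EK} for the case where only real parts are known. In Section~\ref{sec:lattice} we use two techniques found, for finite abelian groups, in \cite{BGHR}: passing to low-degree generators of a lattice of relations, and assembling such generators from overlapping sets of characters. The Hamiltonian $H_*$ below is, for $q=4$, the extremal example in the norm bound of Hastings and O'Donnell \cite{HO}. We use standard facts from perturbation theory \cite{Kato}, matrix analysis \cite{Bha} and semialgebraic geometry \cite{BCR}.

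Section~\ref{sec:setup} fixes notation and treats the lattice. Section~\ref{sec:general} proves the theorem, assuming two propositions on diagonal Hamiltonians. These are proved in Section~\ref{sec:diagonal}. Section~\ref{sec:open} lists open questions.

\section{Hamiltonians and lattices}\label{sec:setup}

\subsection{Basic setup}

Throughout, $q=2k$ is fixed, $N=2n$, and $n$ is large in terms of $k$.

\begin{itemize}
\item $r:=\binom Nq-\binom N2$. We put $m:=1$ for odd $k$ and $m:=2$ for even $k$.
\item Elements of $[n]$ are \emph{modes}. We set $a_i:=(\gamma_{2i-1}+\mathrm{i}\gamma_{2i})/2$, so that $Z_i=1-2a_i^\dagger a_i$.
\item We use the occupation basis, in which the $a_i$ are real matrices. It is indexed by the \emph{states} $s\in\{\pm1\}^n$, with $Z_i$ acting by the \emph{spin} $s_i$. Mode $i$ is occupied if $s_i=-1$, and $\vac:=(1,\dots,1)$. Polynomials in spins are taken to be multilinear.
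\item $Z_I:=\prod_{i\in I}Z_i$ and $s_I:=\prod_{i\in I}s_i$. The state $s^S$ is obtained from $s$ by flipping the spins in $S$.
\item $D\subset V$ is the space of diagonal Hamiltonians $d=\sum_{|I|=k}d_IZ_I$. For $d\in D_\CC$ we write
\[
E_s(d):=\sum_Id_Is_I,\qquad \ell_S(s):=E_s(d)-E_{s^S}(d)=2\sum_{|I\cap S|\text{ odd}}d_Is_I.
\]
\item $H_*:=\sum_{|I|=k}Z_I$. Its eigenvalue at $s$ is the elementary symmetric function $e_k(s)$. We call this $\lambda_j$ when $s$ has $j$ particles.
\item $V$ has the inner product $2^{-n}\tr HH'$. The inner product of $H$ with $H_*$ is the diagonal entry of $H$ at $\vac$.
\end{itemize}

The recursion $(j+1)e_{j+1}=e_1e_j-(n-j+1)e_{j-1}$ gives
\begin{equation}\label{eq:ek}
k!\,e_k/n^k=y^k+\text{(a polynomial in $y$ of degree $<k$ with coefficients $O(1/n)$)},\qquad y:=e_1/n.
\end{equation}
So, for bounded $j$, the largest distinct eigenvalues of $H_*$ are $\lambda_0>\lambda_1>\dots>\lambda_j$, and $\lambda_j$ has multiplicity $m\binom nj$. The ratios of consecutive gaps among them tend to $1$.

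The matrix $\Omega:=\gamma_1\gamma_3\cdots\gamma_{N-1}$ implements an element of $O(N)$ and sends the basis vector $s$ to $\pm$ the basis vector $-s$. Checking on monomials gives
\begin{equation}\label{eq:transpose}
H^{\mathsf T}=(-1)^k\,\Omega H\Omega^{-1}\qquad(H\in V_\CC).
\end{equation}
Let $\Theta$ be $\Omega$ composed with complex conjugation. Conjugation by $\Theta$ negates every $\mathrm{i}\gamma_a\gamma_b$ with $a\neq b$. For even $k$, $\Theta$ commutes with every $H\in V$.

We also need coordinates for the off-diagonal part.

\begin{itemize}
\item $T\subset O(N)$ is the torus implemented by the matrices $\exp(\mathrm{i}\sum\theta_ia_i^\dagger a_i)$.
\item A \emph{weight} is a vector $\mu\in\{0,\pm1\}^n$ whose support has size $|\mu|\in\{2,4,\dots,q\}$. The set $\Phi$ of \emph{top weights} consists of those with $|\mu|=q$.
\item $a^\mu$ is the product of the $a_i^\dagger$ with $\mu_i=1$ and the $a_i$ with $\mu_i=-1$, ordered so that $a^{-\mu}=(a^\mu)^{\mathsf T}$.
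\item An element of $V_\CC$ with zero diagonal is uniquely $x=\sum_\mu a^\mu x_\mu(Z)$, where $x_\mu$ is homogeneous of degree $k-|\mu|/2$ in the spins outside $\supp\mu$. Transposition exchanges $x_\mu$ and $x_{-\mu}$, and $x$ is Hermitian exactly when $x_{-\mu}=\overline{x_\mu}$ for all $\mu$.
\item For $\mu\in\Phi$, $x_\mu$ is a scalar. We write $\xtop:=(x_\mu)_{\mu\in\Phi}$.
\end{itemize}

\subsection{Relations of degree at most three suffice}\label{sec:lattice}

A \emph{signed $j$-set} is a vector in $\{0,\pm1\}^n$ with support of size $j$. Signed sets are \emph{disjoint} if their supports are. A \emph{triangle} is a triple of top weights with sum zero. Equivalently, it is a triple $(\alpha-\beta,\beta-\gamma,\gamma-\alpha)$ with $\alpha,\beta,\gamma$ disjoint signed $k$-sets. The invariants of $T$ that we will extract from the spectrum are
\begin{equation}\label{eq:inv}
x_\mu x_{-\mu}\quad(\mu\in\Phi),\qquad x_\mu x_\nu x_\kappa+x_{-\mu}x_{-\nu}x_{-\kappa}\quad((\mu,\nu,\kappa)\text{ a triangle}).
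\end{equation}
The next lemma says that opposite pairs and triangles generate the lattice of relations among the top weights.

\begin{lemma}\label{lem:lattice}
Let $\theta$ be an odd function from $\Phi$ to $\CC$ or $\RR/2\pi\ZZ$ that sums to zero on every triangle. Then $\theta(\mu)=\sum_i\mu_i\theta_i$ for some $\theta_1,\dots,\theta_n$.
\end{lemma}

\begin{proof}
For signed $k$-sets $\alpha,\beta$, consider $\theta(\alpha-\gamma)+\theta(\gamma-\beta)$ with $\gamma$ disjoint from both. Two disjoint choices of $\gamma$ give the same value, and any two choices are disjoint from a third. So the value depends only on $(\alpha,\beta)$. It is a cocycle, hence equals $f(\alpha)-f(\beta)$ for some $f$. Thus $\theta(\alpha-\beta)=f(\alpha)-f(\beta)$ for disjoint $\alpha,\beta$.

Let $e,e'$ be signed $1$-sets and $\alpha',\beta'$ signed $(k-1)$-sets, all disjoint. Writing $\alpha'-\beta'+e+e'$ as a difference in two ways gives
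\[
f(\alpha'+e)-f(\alpha'+e')=f(\beta'-e')-f(\beta'-e).
\]
So the left side is a function $g(e,e')$ independent of $\alpha'$, and $g(e,e')=g(-e',-e)$. As in the first paragraph, $g(e,e')=\varphi(e)-\varphi(e')$ for some $\varphi$. Then $\varphi(e)+\varphi(-e)$ is constant, and subtracting half of this constant makes $\varphi$ odd. Finally, $f(\alpha)-\sum_{e\in\alpha}\varphi(e)$ is unchanged when one element of $\alpha$ is exchanged, so it is constant.
\end{proof}

Let $\mathcal G\subset\CC^\Phi$ be the Zariski-open set defined by two conditions.
\begin{itemize}
\item[(G1)] The $T_\CC$-orbit has dimension $n$, and its tangent space is the common kernel of the differentials of \eqref{eq:inv}.
\item[(G2)] Let $\kappa$ be a weight with $|\kappa|=2j<q$, let $\supp\kappa=B\sqcup C$ with $|B|=j$, and let $A$ be a set of $q-j$ other modes. There are $2^{|A|}\geq8$ pairs of top weights $(\mu,\nu)$ with supports $A\cup B$ and $A\cup C$ and with $\mu+\nu+\kappa=0$. For all such $\kappa,A,B,C$, three of the vectors $(x_\mu x_\nu,\,x_{-\mu}x_{-\nu})$ are pairwise linearly independent.
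\end{itemize}

\begin{lemma}\label{lem:G}
The complement of $\mathcal G$ has codimension at least two.
\end{lemma}

\begin{proof}
The set $\mathcal G$ is stable under scaling any one pair $(x_\mu,x_{-\mu})$ by a common factor. So a component of codimension one in the complement would have an equation homogeneous in each pair, and would contain some subspace $\{x_{\mu_0}=x_{-\mu_0}=0\}$. It suffices to show that a general point of this subspace lies in $\mathcal G$.

In (G2), different pairs $(\mu,\nu)$ involve different coordinates, and at most one involves $\pm\mu_0$. So (G2) holds.

For (G1), the orbit has dimension $n$ since the weights other than $\pm\mu_0$ span $\CC^n$. Let $\xi$ lie in the common kernel, and write $\xi_\mu=\theta(\mu)x_\mu$ for $\mu\neq\pm\mu_0$. Then $\theta$ is odd, and it sums to zero on triangles avoiding $\pm\mu_0$, because $x_\mu x_\nu x_\kappa\neq x_{-\mu}x_{-\nu}x_{-\kappa}$ there. Choose distinct $i,i'\in\supp\mu_0$. By Lemma~\ref{lem:lattice} on $n-1$ modes, $\theta$ is linear on the weights missing $i$, and also on those missing $i'$. The two linear forms agree on their overlap. After subtracting a common extension, $\theta$ vanishes on both sets.

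Any remaining $\mu\neq\pm\mu_0$ can be written as $\alpha-\beta$ with $i\in\supp\alpha$ and $i'\in\supp\beta$. It lies in a triangle whose other members miss $i$ and $i'$ respectively, so $\theta(\mu)=0$. Lastly, two triangles through $\mu_0$ give independent equations $\xi_{\mu_0}x_\nu x_\kappa+\xi_{-\mu_0}x_{-\nu}x_{-\kappa}=0$. Hence $\xi_{\pm\mu_0}=0$.
\end{proof}

Say that a Hermitian $x$ has \emph{independent phases} if its top coordinates are nonzero, and $\pi$ and the numbers $\arg x_\mu$, one for each pair $\pm\mu\in\Phi$, are linearly independent over $\mathbb Q$.

\begin{lemma}\label{lem:phases}
Let $x,x'$ be Hermitian with the same invariants \eqref{eq:inv}, and let $x$ have independent phases. Then $\xtop'$ lies in the $T$-orbit of $\xtop$ or of $\overline{\xtop}$.
\end{lemma}

\begin{proof}
The moduli agree. So on each triangle the sum of the arguments of $x'$ is, modulo $2\pi$, a well-defined sign times the sum for $x$. Four disjoint signed $k$-sets span a tetrahedron. The alternating sum over its faces vanishes both for $x$ and for $x'$. Each of its six edges lies in two faces, so independence forces the four signs to agree. Any two triangles are joined by a chain of tetrahedra, so all signs agree. After conjugating $x'$ if necessary, apply Lemma~\ref{lem:lattice} to $\arg x'_\mu-\arg x_\mu$.
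\end{proof}

\section{General results}\label{sec:general}

\subsection{Separating Hamiltonians}\label{sec:separating}

We first construct the diagonal Hamiltonians around which we will expand. In this subsection, implied constants depend only on $k$. A constant $\rho=\rho(k)$ is specified in Section~\ref{sec:separation}.

\begin{itemize}
\item Divide the modes into intervals of length $2k+2$, called \emph{blocks}, and a shorter remainder.
\item Fix states $u^0=\vac,u^1,u^2,u^3$ that are constant on blocks and have pairwise inner products $O(1)$. Repeating the rows of a $4\times4$ Hadamard matrix along the blocks achieves this.
\item Build a $k$-uniform hypergraph on $[n]$ as follows. Start with all $k$-sets of diameter less than $w:=2^{6k}+3$. Then, one edge at a time, give each mode $i$ a total of $\rho+8k+1$ \emph{probes}. A probe of $i$ is a new edge consisting of $i$ and $k-1$ modes lying in blocks, with all $k$ modes at pairwise distance at least $6$ in the current hypergraph. We always choose the $k-1$ modes from the half of the modes with smallest current degree. Degrees then stay bounded, so the choice is always possible.
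\item $\mathcal P$ is the vector space of parameters $(g_0,\dots,g_3,c,b)$, where $c\in\CC^n$ has equal sums on the two halves of each block, and $b=(b_I)$ is supported on the edges. A parameter defines $d\in D_\CC$ by
\begin{equation}\label{eq:d}
d_I=\sum_{t=0}^3g_tu^t_I+\sum_{i\in I}c_i+b_I.
\end{equation}
We write $d(c)$ when only $c$ is nonzero.
\item $J_0:=8k+3k\rho(k-1)(2k+2)$. A state is \emph{near} if it is within Hamming distance $J$ of some $\pm u^t$, where $J\geq J_0$ is a constant chosen in Lemma~\ref{lem:exist}.
\item $\mathcal L$ is the following set of $n^{O(1)}$ linear forms on $\mathcal P$: the differences $E_s-E_{s'}$ with $s,s'$ near, and the signed sums of at most $3k\rho$ distinct coordinates $b_I$.
\end{itemize}

\begin{definition}
Let $u\in\{u^0,\dots,u^3\}$. We call $d\in D_\CC$ \emph{separating with center $u$} if:
\begin{enumerate}
\item it is defined by a parameter at which the vanishing members of $\mathcal L$ span a space of dimension at most one; and
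\item $E_s(d)\neq E_{s'}(d)$ whenever $s$ is within distance $J_0$ of $u$ and $s'$ is not near.
\end{enumerate}
A state $s$ is then \emph{good} if it is within distance $J_0$ of $u$ and $E_s(d)$ has multiplicity exactly $m$. (For even $k$ we always have $E_s=E_{-s}$.)
\end{definition}

A \emph{term with support $U$}, where $|U|\leq3k$, is a function on good states of the following form: a function of $s|_U$, times a polynomial of degree at most $3k$, divided by at most two factors $\ell_S$ with $\emptyset\neq S\subset U$. We say that $S,S'$ \emph{cross in $U$} if $S\cup S'=U$ and the sets $S\cap S'$, $S\setminus S'$, $S'\setminus S$ are all nonempty.

The next two propositions are proved in Section~\ref{sec:diagonal}.

\begin{proposition}[Separation]\label{prop:separation}
Let $d$ be separating and $1\leq|U|\leq3k$.
\begin{enumerate}
\item[(a)] The polynomials $f_i:=\sum_{I\cap U=\{i\}}d_Is_{I\setminus\{i\}}$, for $i\in U$, are linearly independent. Also, a polynomial of degree at most $k$ that vanishes on all good states is zero.
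\item[(b)] Fix $s|_U=\sigma$, and suppose a sum of terms vanishes on the good states with this restriction. Suppose that there the terms whose support contains $U$ add up to
\[
\frac{P}{\ell_U}\qquad\text{or}\qquad\sum_{\{S,S'\}\text{ crossing in }U}\frac{P_{S,S'}}{\ell_S\ell_{S'}},
\]
with numerators of degree at most $k-1$ in the spins outside $U$. Then, as polynomials in these spins, $P\in\CC\ell_U$, respectively $P_{S,S'}\in\Span(\ell_S,\ell_{S'})$ for every pair.
\end{enumerate}
\end{proposition}

With $s|_U=\sigma$ fixed and $S\subset U$, the part of $\ell_S$ of degree $k-1$ is $2\sum_{i\in S}\sigma_if_i$. So by (a), \emph{a numerator in (b) of degree less than $k-1$ is zero}.

\begin{proposition}[Rigidity]\label{prop:rigidity}
Let $c\in\RR^n$ have distinct sums on the $j$-subsets of $[n]$, for each $j\leq k$. Let $t>0$ be sufficiently small, and let $d\in D$ be sufficiently close to $H_*+t\,d(c)$. Suppose the spectrum of $H\in V$ is sufficiently close to that of $d$. Suppose also that $\|H\|^2$ and the $m\sum_{j\leq k}\binom nj$ largest eigenvalues of $H$ are within $\eta$ of those of $d$. Then $H$ is $O(N)$-conjugate to $d+\delta+x$, where $\delta=O(\eta)$ is diagonal and $x=O(\sqrt\eta)$ has zero diagonal. The implied constants here depend on $d$.
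\end{proposition}

\begin{lemma}\label{lem:exist}
For suitable $J$, there is $K=n^{O(1)}$ such that the following exist.
\begin{enumerate}
\item[(a)] A linear map $\CC^2\to D_\CC$ that sends each nonzero point to a separating Hamiltonian with at most $K$ distinct eigenvalues.
\item[(b)] A separating $d\in D$ with center $\vac$ and at most $K$ distinct eigenvalues, such that Proposition~\ref{prop:rigidity} applies to $d$ and all states with at most $k$ particles are good.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero polynomial of degree $n^{O(1)}$ is nonzero at some integer point of size $n^{O(1)}$. So there are integer parameters $p_1,p_2$ of this size such that every linearly independent pair in $\mathcal L$ has nonzero determinant on $(p_1,p_2)$, and no nonzero member of $\mathcal L$ vanishes at $p_1$. Likewise there is an integer vector $c$ of this size that satisfies the block relations and has distinct sums on $j$-sets for each $j\leq k$. This is possible because every nonzero consequence of the block relations involves at least $2k+2$ modes.

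Any linear combination of four integer parameters of polynomial size defines a Hamiltonian with $n^{O(1)}$ distinct eigenvalues, whatever the coefficients. This gives $K$ in both parts.

(a) Send $(\alpha,\beta)$ to the parameter with $g=(\alpha,-\alpha,\beta,-\beta)$ and $c=b=0$, plus $t(\alpha p_1+\beta p_2)$. Each determinant above becomes a nonzero polynomial in $t$. So for small $t>0$, condition 1 holds for all $(\alpha,\beta)\neq0$.

For condition 2, rescale so that $\alpha=1\geq|\beta|$ or $\beta=1\geq|\alpha|$, and take $u=u^0$ or $u=u^2$ accordingly. Put $y_j=\langle u^j,s\rangle/n$. At $t=0$, \eqref{eq:ek} gives
\[
k!\,n^{-k}\operatorname{Re}E_s=\sum_j(\operatorname{Re}g_j)\,y_j^k+O(1/n).
\]
Within distance $J_0$ of $u$ this is $1-O(1/n)$. For every $s$ it is at most $\max_j|y_j|+O(1/n)$. When $k\geq3$, this bound follows from $\sum y_j^2\leq1+O(1/n)$. When $k=2$, it follows because at most two of the $\operatorname{Re}g_j$ are positive and $|y_j|+|y_{j'}|\leq1+O(1/n)$ for $j\neq j'$. States that are not near have $\max|y_j|<1-2J/n$. So for a large constant $J$, condition 2 holds with a margin uniform in $(\alpha,\beta)$, and it persists for small $t$.

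(b) Take $d=H_*+t\,d(c)+t'd'$, where $d'$ is defined by $p_1$ and $0<t'\ll t\ll1$. No nonzero member of $\mathcal L$ vanishes at its parameter, and condition 2 holds because $d$ is close to $H_*$. The form $E_s-E_{s'}$ is nonzero unless $s'=s$, or $k$ is even and $s'=-s$ (see the first paragraph of Section~\ref{sec:separation}). So every state within distance $J_0$ of $\vac$ is good.
\end{proof}

From now on $M:=4K$ and $F(H):=(\tr H^2,\dots,\tr H^M)$. Since $\tr H=0$, the trace of any polynomial in $H$ of degree at most $M$ is an affine function of $F(H)$. Call $H\in V_\CC$ \emph{regular} if its stabilizer in $\mathfrak{so}(N,\CC)$ is zero and the differential of $F$ at $H$ has rank $r$, the largest rank then possible. The nonregular points form a closed algebraic cone.

\subsection{Recovery near a separating Hamiltonian}

Fix a separating $d$ with at most $K$ distinct eigenvalues. Implied constants may now depend on $d$.

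Let $|\kappa|=2$. Then $[a^\kappa,d]=a^\kappa\ell_\kappa(Z)$, where $\ell_\kappa$ is $\ell_{\supp\kappa}$ with the two spins in $\supp\kappa$ fixed so that $a^\kappa$ acts nontrivially. By Proposition~\ref{prop:separation}(a), $\ell_\kappa\neq0$. Choose a monomial $s_{W_\kappa}$ occurring in it, with $W_{-\kappa}=W_\kappa$. Let $\mathcal S$ be the space of pairs $(\delta,x)$, where $\delta\in D_\CC$, $x$ has zero diagonal, and $s_{W_\kappa}$ does not occur in $x_\kappa$ whenever $|\kappa|=2$. This is a complement in $V_\CC$ to the tangent space of the orbit of $d$. It has dimension $r+n$, and it is stable under $T$, transposition and adjoints.

For a good state $s$, take a polynomial $\chi_s(z)$ of degree less than $4K$ that is congruent to $(z-E_s)/m$ modulo $(z-E_s)^4$, and to $0$ modulo $(z-E)^4$ for every other eigenvalue $E$ of $d$. Perturbation theory gives
\begin{equation}\label{eq:expansion}
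\tr\chi_s(d+\varepsilon^2\delta+\varepsilon x)=\varepsilon^2\bigl(E_s(\delta)+Q_s(x)\bigr)+\varepsilon^3C_s(x)+O(\varepsilon^4),
\end{equation}
where, in terms of the matrix entries of $x$,
\[
Q_s(x)=\sum_{s'}\frac{x_{ss'}x_{s's}}{E_s-E_{s'}},\qquad
C_s(x)=\sum_{s',s''}\frac{x_{ss''}x_{s''s'}x_{s's}}{(E_s-E_{s'})(E_s-E_{s''})}.
\]
The sums run over states at distance between $2$ and $q$ from $s$. For even $k$, no closed path of length at most three visits both $s$ and $-s$, and these two states contribute equally by \eqref{eq:transpose}.

Around a closed path, the product of the operators $a^\mu$ is $\pm$ a product of occupation projections on the modes flipped. So $Q$ and $C$ are sums of terms, where a path has as support the set of modes it flips. The size of this support is half the sum of the sizes of the weights used. We regard $E(\delta)$ as a term with empty support.

Let $\mathcal N$ be the span of all the functions $E(\delta)+Q(x)$ on good states, and define
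\[
\Psi(\delta,x):=\bigl(E(\delta)+Q(x),\ C(x)\bmod\mathcal N\bigr)\qquad((\delta,x)\in\mathcal S).
\]
Divide \eqref{eq:expansion} by $\varepsilon^2$, and also divide it by $\varepsilon^3$ and reduce modulo $\mathcal N$. This gives a map $\Psi_\varepsilon=\Psi+O(\varepsilon)$ that is polynomial in $(\varepsilon,\delta,x)$. For $\varepsilon\neq0$ it is an affine function of $F(d+\varepsilon^2\delta+\varepsilon x)$. In particular, $\Psi$ is invariant under $T$ and under transposition.

\begin{lemma}\label{lem:Psi}
Let $(\delta,x)\in\mathcal S$ with $\xtop\in\mathcal G$.
\begin{enumerate}
\item[(a)] The kernel of the differential of $\Psi$ at $(\delta,x)$ is the tangent space of the $T_\CC$-orbit.
\item[(b)] Suppose $(\delta,x)$ is Hermitian with independent phases. Then every Hermitian $(\delta',x')\in\mathcal S$ with the same value of $\Psi$ is obtained from $(\delta,x)$ by $T$ and transposition.
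\end{enumerate}
\end{lemma}

\begin{proof}
We treat both parts together. The \emph{variation} of an expression means its derivative along a kernel vector in (a), and its difference between the two points in (b). Let $\xi$ be the variation of $x$.

For $|U|=q$, the terms of $Q$ whose support contains $U$ give $x_\mu x_{-\mu}/\ell_U$, where $\mu$ is determined by $s|_U$. For $|U|=3k$, the terms of $C$ with support $U$ have crossing denominators, and their numerators are $\pm$ the cubics in \eqref{eq:inv}. Every triangle occurs in this way. Elements of $\mathcal N$ involve only supports of size at most $q$. So Proposition~\ref{prop:separation} shows that all the invariants \eqref{eq:inv} have zero variation. By (G1) in case (a), or Lemma~\ref{lem:phases} in case (b), we may assume $\xi_\mu=0$ for all $\mu\in\Phi$.

We show by descending induction on $j<k$ that $\xi_\kappa=0$ when $|\kappa|=2j$. Every term remaining in the variation of $C$ uses a weight of size at most $2j$. Its support therefore has size at most $q+j$, with equality only when the three weights have sizes $q,q,2j$. Take $\kappa,A,B,C$ as in (G2), and put $U=A\cup B\cup C$. Fix the spins $\sigma$ on $B\cup C$ as the weights $\mu,\nu$ of (G2) require. The choices of $\sigma$ on $A$ then correspond to the pairs $(\mu,\nu)$. Proposition~\ref{prop:separation}(b) applies and gives
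\begin{equation}\label{eq:linear}
x_\mu x_\nu\,\xi_\kappa+x_{-\mu}x_{-\nu}\,\xi_{-\kappa}\in\Span(\ell_{A\cup B},\ell_{A\cup C}),
\end{equation}
where the spins in $A$ are set to $-\sigma|_A$ in $\xi_{\pm\kappa}$. The parts of degree $k-j$ of $\xi_{\pm\kappa}$ are now the sums $\xi_\pm$ of their monomials that avoid $A$. These do not depend on $\sigma|_A$.

If $j\geq2$, the left side of \eqref{eq:linear} has degree less than $k-1$, so it is zero. Then (G2) gives $\xi_\pm=0$. Every monomial avoids some $A$, so $\xi_{\pm\kappa}=0$.

If $j=1$, write $B=\{i_1\}$, $C=\{i_2\}$ and $f=\sigma_{i_2}f_{i_2}-\sigma_{i_1}f_{i_1}$. Up to a factor, $f$ is the part of $\ell_\kappa$ that avoids $A$. By \eqref{eq:linear},
\[
x_\mu x_\nu\,\xi_++x_{-\mu}x_{-\nu}\,\xi_-\equiv t_\sigma\sum_{i\in A\cup B}\sigma_if_i\pmod{\CC f}
\]
for some scalars $t_\sigma$. Take the three choices of $\sigma$ supplied by (G2). The three left sides satisfy a linear relation with all coefficients nonzero. The three sums on the right are independent modulo $f$, because three distinct vertices of a cube are affinely independent. So the three $t_\sigma$ vanish, and $\xi_\pm\in\CC f$. If $A$ avoids $W_\kappa$, the definition of $\mathcal S$ forces $\xi_\pm=0$. Every monomial avoids some such $A$, so again $\xi_{\pm\kappa}=0$.

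Thus $\xi=0$. The variation of $\delta$ is then zero by Proposition~\ref{prop:separation}(a).
\end{proof}

\begin{corollary}\label{cor:regular}
If $\xtop\in\mathcal G$, then $d+\varepsilon^2\delta+\varepsilon x$ is regular for all small $\varepsilon\neq0$, locally uniformly in $(\delta,x)\in\mathcal S$.
\end{corollary}

\begin{proof}
The differential of $\Psi$ has rank $r$, so those of $\Psi_\varepsilon$ and $F$ have rank at least $r$. Since $\mathcal S$ is a $T$-stable complement to the tangent space of the orbit, the stabilizer of a point of $d+\mathcal S$ close to $d$ lies in $\operatorname{Lie}T_\CC$. It is zero by (G1).
\end{proof}

\subsection{Upper and lower bounds}

\begin{lemma}\label{lem:codim}
The nonregular points have codimension at least two in $V_\CC$.
\end{lemma}

\begin{proof}
Otherwise there is a homogeneous polynomial $\Delta$ of positive degree, all of whose zeros are nonregular. Its pullback to the plane of Lemma~\ref{lem:exist}(a) has a nontrivial zero. So $\Delta(d)=0$ for some separating $d$ with at most $K$ distinct eigenvalues. By Corollary~\ref{cor:regular}, $\Delta$ is not identically zero on $d+\mathcal S$. Hence
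\[
\Delta(d+\varepsilon^2\delta+\varepsilon x)=\varepsilon^p\bigl(\Delta_0(\delta,x)+O(\varepsilon)\bigr),
\]
where $\Delta_0\neq0$ is weighted homogeneous of degree $p>0$. By Lemma~\ref{lem:G}, the hypersurface $\Delta_0=0$ contains a point with $\xtop\in\mathcal G$. By Hurwitz's theorem, the left side has zeros arbitrarily close to that point for all small $\varepsilon$. This contradicts Corollary~\ref{cor:regular}.
\end{proof}

We now work in the real space $V$, where $F$ is proper. The constant rank theorem gives two facts about a regular $H\in V$. Points close to $H$ with equal values of $F$ are $O(N)$-conjugate. Also, $F$ maps a small neighborhood of $H$ onto an $r$-dimensional analytic submanifold, whose germ at $F(H)$ we call $\mathcal M_H$. Say that $H$ is \emph{determined} if its fiber under $F$ is its equivalence class.

\begin{lemma}\label{lem:open}
Some nonempty open subset of $V$ consists of determined points.
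\end{lemma}

\begin{proof}
By properness and the first fact above, it is enough to find one regular determined point. Take $d$ from Lemma~\ref{lem:exist}(b), and a Hermitian $(0,x)\in\mathcal S$ with $\xtop\in\mathcal G$ and independent phases. Then $H_\varepsilon:=d+\varepsilon x$ is regular for small $\varepsilon>0$. Suppose that, along a sequence $\varepsilon\to0$, some $H'_\varepsilon\in V$ inequivalent to $H_\varepsilon$ has the same value of $F$.

We compare traces of polynomials of degree at most $M$, writing $E$ for the distinct eigenvalues of $d$. The polynomial $\prod_E(z-E)^2$ shows that each eigenvalue of $H'_\varepsilon$ is within $O(\varepsilon)$ of some $E$. Lagrange interpolation shows that the multiplicities match. For a good $s$, take a polynomial congruent to $(z-E_s)^2$ modulo $(z-E_s)^4$ and to $0$ modulo the other $(z-E)^4$. Its trace at $H_\varepsilon$ is $O(\varepsilon^4)$, since $x$ compresses to zero on the eigenspace of $E_s$. So the eigenvalues of $H'_\varepsilon$ close to $E_s$ are $E_s+O(\varepsilon^2)$. Also $\|H'_\varepsilon\|^2=\|d\|^2+O(\varepsilon^2)$.

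Proposition~\ref{prop:rigidity} now applies with $\eta=O(\varepsilon^2)$. By the inverse function theorem, a further rotation of size $O(\varepsilon)$ moves $H'_\varepsilon$ into $d+\mathcal S$. This changes the diagonal by $O(\varepsilon^2)$, because commutators with $d$ have zero diagonal. So we may assume
\[
H'_\varepsilon=d+\varepsilon^2\delta_\varepsilon+\varepsilon x_\varepsilon,\qquad(\delta_\varepsilon,x_\varepsilon)\in\mathcal S\text{ bounded}.
\]
Any limit point of $(\delta_\varepsilon,x_\varepsilon)$ has the same value of $\Psi$ as $(0,x)$. By Lemma~\ref{lem:Psi}(b), after passing to a subsequence and applying equivalences, $(\delta_\varepsilon,x_\varepsilon)\to(0,x)$. Using $T$ once more, we may place these points in a fixed transversal to the $T$-orbit at $(0,x)$. By Lemma~\ref{lem:Psi}(a), $\Psi$ is an immersion on this transversal at $(0,x)$. So $\Psi_\varepsilon$ is injective on a fixed neighborhood of $(0,x)$ in it, for all small $\varepsilon$. Hence $H'_\varepsilon=H_\varepsilon$, a contradiction.
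\end{proof}

\begin{theorem}\label{thm:main}
For fixed even $q\geq4$ and all sufficiently large even $N$, we have $r<\bspec(N,q)\leq M=N^{O(1)}$.
\end{theorem}

\begin{proof}
Fewer than $r$ polynomials on $V$ have generic fibers of dimension greater than $\dim O(N)$. This gives the lower bound.

For the upper bound, let $\Sigma\subset V$ be the nonregular set. We claim that $\dim F(\Sigma)\leq r-2$. On the part of $\Sigma$ with finite stabilizers, this follows from Lemma~\ref{lem:codim}, since the fibers of $F$ there have dimension at least $\dim O(N)$. A point with infinite stabilizer is conjugate to a point fixed by a one-parameter subgroup of $T$. At such a point at least $\binom{n-1}{q-1}\geq\dim O(N)+2$ top coordinates vanish. These points lie in finitely many subspaces of dimension at most $r-2$, which proves the claim.

It follows that $F^{-1}(F(\Sigma))$ is a closed semialgebraic set of codimension at least two. Its complement $V^\circ$ is open, dense and connected, and is a union of fibers of $F$. Let
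\[
X:=\{H\in V^\circ:\ F(H')=F(H)\text{ and }\mathcal M_{H'}=\mathcal M_H\text{ for some }H'\text{ inequivalent to }H\}.
\]
This set is open. To see that it is closed in $V^\circ$, let $H_i\in X$ tend to $H\in V^\circ$. By properness we may assume that their partners $H_i'$ tend to some $H'$, which lies in $V^\circ$. If $H'$ were equivalent to $H$, then $H_i'$ would be equivalent to $H_i$ for large $i$, by the first fact above. So it is not. Connected representatives of $\mathcal M_H$ and $\mathcal M_{H'}$ share open subsets arbitrarily close to $F(H)$. Being analytic, the two germs coincide. Thus $H\in X$.

By Lemma~\ref{lem:open}, $X\neq V^\circ$. Hence $X$ is empty.

The undetermined points form a semialgebraic set. Suppose it has interior. By semialgebraic choice, there is then a continuous map $H\mapsto H'$ on some open subset of $V^\circ$, with $F(H')=F(H)$ and $H'$ inequivalent to $H$. This gives $\mathcal M_H\subset\mathcal M_{H'}$, and the two are equal by dimension. So $H\in X$, a contradiction. The undetermined points therefore lie in a proper algebraic subset.
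\end{proof}

\section{Diagonal Hamiltonians}\label{sec:diagonal}

\subsection{Separation}\label{sec:separation}

We begin with two properties of the hypergraph. The \emph{cut} of $S\subset[n]$ is the set of edges that meet $S$ in an odd number of modes. The $b$-part of the form $E_s-E_{s^S}$ is $2\sum s_Ib_I$, summed over the cut. \emph{The cut has more than $2^{6k}$ edges, unless $S=\emptyset$, or $k$ is even and $S=[n]$.} Indeed, for $S\neq\emptyset,[n]$, choose consecutive modes $i\in S$ and $i'\notin S$, and an interval of $w$ modes containing both. For each set $W$ of $k-1$ other modes in the interval, one of $W\cup\{i\}$ and $W\cup\{i'\}$ is in the cut. If $S=[n]$ and $k$ is odd, every edge is in the cut.

No probe lies on a cycle of length at most $6$, as one sees by considering the last edge of the cycle to be added. So if a probe is deleted, its modes are at pairwise distance at least $6$. Modes in one block are adjacent. For a probe $I$ of $i$, it follows that the $k-1$ blocks meeting $I\setminus\{i\}$ are distinct, do not contain $i$, and are joined to $i$ only by $I$. Call them the \emph{blocks of $I$}. The \emph{halo} of $I$ is the set of modes in or adjacent to these blocks.

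\emph{The halos of two distinct probes $I,I'$ of $i$ meet only in $i$.} Another common mode would give a walk of length at most $4$ from $I\setminus\{i\}$ to $I'\setminus\{i\}$ that avoids $i$. Start at its last mode in $I$, and finish with the step to $i$ along $I'$. This joins two modes of $I$ in at most $5$ steps without using $I$, which is impossible.

Put $K_0:=3^{3k}2^{3k(3k^2+1)}$ and $\rho:=(3k^2+1)+(2K_0+k+3)$.

\begin{proof}[Proof of Proposition~\ref{prop:separation}]
Fix $s|_U=\sigma$. Let $Y$ be any set of at most $3k$ modes outside $U$.

\emph{Step 1: a cube of good states.} Suppose $s$ is within distance $J_0$ of the center $u$ but is not good. Then a nonzero form $E_s-E_{s'}\in\mathcal L$ vanishes at the parameter of $d$. All such forms are proportional. So they have the same cut $\mathcal C$, and $(s_I)_{I\in\mathcal C}$ is the same, up to sign, for all such $s$. Two edges $I,I'\in\mathcal C$ have the same intersection with $U\cup Y$. Put $Y':=I\triangle I'$, and fix the spins on $Y'$ so that $s_Is_{I'}$ has the value it never takes on these bad states. If there are no such states, put $Y':=\emptyset$.

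For each $i\in U$, discard the probes of $i$ whose halo meets $(U\cup Y\cup Y')\setminus\{i\}$. There are at most $8k$ of them. If a nonempty signed sum of the $b_I$ in $\mathcal L$ vanishes, also discard one edge occurring in it. Choose $\rho$ of the remaining probes of each $i$. Their blocks are distinct, avoid $U\cup Y\cup Y'$, and are joined to $U$ only by the chosen probes. No nonempty signed sum of their weights $b_I$ vanishes.

On each chosen block, set the spins equal to $z\cdot(1,\dots,1,-1,\dots,-1)$, with $k+1$ entries of each sign and with a separate variable $z\in\{\pm1\}$ for each block. Fix the spins on $Y$ arbitrarily. Let all spins not yet specified agree with $u$. Every state of the resulting cube is good.

The part of $E_s(d)$ coming from $g$ and $c$ in \eqref{eq:d} is a function of the five forms $\langle u^t,s\rangle$ and $\langle c,s\rangle$. These are constant on the cube. So the contribution of $g$ and $c$ to any $\ell_S$ depends, on the cube, only on $s|_S$. For $S\subset U$ we get
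\begin{equation}\label{eq:cube}
\ell_S=\text{const}+\sum_{i\in S}\ \sum_{I\text{ chosen for }i}b'_Iz_I,
\end{equation}
where $b'_I=\pm2b_I$, and $z_I$ is the product of the $k-1$ variables of the blocks of $I$.

Part (a) follows. By \eqref{eq:cube} with $S=\{i\}$, the parts of degree $k-1$ of the $f_i$ on the cube are independent. Also, a nonzero polynomial stays nonzero when all spins outside one of its monomials of top degree are fixed, and we can take $Y$ to be the set of modes of that monomial (with any $U$ disjoint from it).

\emph{Step 2: removing the other terms.} Consider a term whose support $U'$ misses some $i\in U$. Each mode of $U'$ lies in the halo of at most one probe of $i$. So, apart from its polynomial factor, the term depends on at most $3k(k-1)$ of the variables attached to $i$. Its degree in those variables is therefore at most $3k^2$.

For each $i\in U$, mark $3k^2+1$ of its chosen probes. In each marked probe, set all variables but one equal to $1$, and take the finite difference in the remaining one. This kills every term whose support does not contain $U$. Put $h_i:=\sum b'_Iz_I$, summed over the unmarked chosen probes of $i$, and put $h_S:=\sum_{i\in S}h_i$. In the second case of (b) we obtain
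\begin{equation}\label{eq:poles}
\sum_{\tau}\sum_{\{S,S'\}}\frac{\pm P_{S,S',\tau}(z)}{(h_S+c_{S,\tau})(h_{S'}+c_{S',\tau})}=0.
\end{equation}
Here $\tau$ runs over the values of the differenced variables, the $c_{S,\tau}$ are constants, and there are at most $K_0$ summands. The unordered pairs of denominators are distinct as affine functions of $(h_i)_{i\in U}$. This is because $S\cup S'=U$ and no nonempty signed sum of the chosen $b_I$ vanishes.

\emph{Step 3: the $h_i$ behave as free variables.} Call the set of variables of an unmarked probe a \emph{tuple}, and distinguish one tuple for each $i$. Consider the functions $h^\alpha$ and $z_Wh^\alpha$, where $|\alpha|\leq2K_0+1$ and $W$ runs over the nonempty sets of at most $k-1$ unmarked variables, other than the distinguished tuples. We claim that they are linearly independent.

In a linear relation, consider only the terms of largest degree in $z$. For such a term with exponent $\alpha$, choose a union $\mathcal E$ of tuples, $\alpha_i$ of them attached to $i$, that avoids $W$ and the distinguished tuples. There are three cases, taken in order.
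\begin{itemize}
\item If $W$ is not a tuple, the monomial $z_Wz_{\mathcal E}$ arises from no other term.
\item If $W$ is a tuple, let $W_0$ be the distinguished tuple of the same mode. Take the coefficients of $z_Wz_{\mathcal E}$ and $z_{W_0}z_{\mathcal E}$, each divided by the product of the $b'_I$ over its tuples. Every other term contributes equally to both, while $z_Wh^\alpha$ contributes only to the first.
\item If only terms $h^\alpha$ remain, $z_{\mathcal E}$ arises from just one of them.
\end{itemize}
In each case the coefficient of the term is zero, which proves the claim.

\emph{Step 4: poles.} Write each numerator in \eqref{eq:poles} as an affine function of the $h_i$ plus a linear combination of the $z_W$. Clear denominators and apply Step 3. We find that \eqref{eq:poles} holds as an identity of rational functions on $\CC^U$, separately for the affine parts and for the coefficients of each $z_W$.

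Multiply such an identity by one pair of denominators, and restrict to a general point of their common zero set. Since $S$ and $S'$ cross, the only nonzero $0/1$ vectors in the span of their indicator vectors are these two vectors. So a denominator that vanishes on the whole zero set is one of the chosen two, and every other summand restricts to zero. The chosen numerator therefore vanishes on the zero set. Hence $P_{S,S'}=t\ell_S+t'\ell_{S'}$ for some scalars $t,t'$, as functions of the unmarked variables, for any fixed $\tau$.

\emph{Step 5: leaving the cube.} The scalars $t,t'$ are determined by the part of $P_{S,S'}$ of degree $k-1$ in the unmarked variables. Since $\deg P_{S,S'}\leq k-1$, that part does not depend on the spins in $Y$. So $P_{S,S'}-t\ell_S-t'\ell_{S'}$ vanishes on a face of $\{\pm1\}^n$ whose free spins are $Y$.

Now choose $Y$ as follows. Take a basis of $\Span(P_{S,S'},\ell_S,\ell_{S'})$ with distinct leading monomials in a graded order, and let $Y$ be the set of modes occurring in these monomials. No nonzero element of the span vanishes on a face with free spins $Y$. Hence $P_{S,S'}=t\ell_S+t'\ell_{S'}$ identically.

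The first case of (b) is proved in the same way, with the distinct simple poles $h_U+c_{U,\tau}$ in \eqref{eq:poles}.
\end{proof}

\subsection{Rigidity}

Write $\gamma(v):=\sum v_a\gamma_a$ for $v\in\CC^N$. A \emph{frame} is a system of Majorana operators obtained from the $\gamma_a$ by $O(N)$. A vector is \emph{Gaussian} if it spans the vacuum of some frame.

For a unit vector $\psi$, put $R_\psi:=\sum_a|\gamma_a\psi\rangle\langle\gamma_a\psi|$. In a suitable \emph{natural frame} the antisymmetric part of the Gram matrix $\langle\psi,\gamma_a\gamma_b\psi\rangle$ is in normal form, with $\omega_i:=\langle\psi,Z_i\psi\rangle\in[0,1]$. So the eigenvalues of $R_\psi$ are the numbers $1\pm\omega_i$ and zeros. The expected particle number in this frame is $p(\psi):=\sum(1-\omega_i)/2$, which vanishes exactly when $\psi$ is Gaussian. We will use
\begin{align}
\tr R_\psi H&=(N-2q)\langle\psi,H\psi\rangle\qquad(H\in V),\label{eq:sumrule}\\
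\tr R_\psi(1-P)&\geq2p(\psi)\qquad(P\text{ an orthogonal projection of rank}\leq n).\label{eq:leak}
\end{align}
The first holds because $\sum_a\gamma_aH\gamma_a=(N-2q)H$, and the second is Ky Fan's inequality. For $d\in D$, the one-particle energies add up to $(n-q)E_{\vac}(d)$. In particular $N\lambda_1=(N-2q)\lambda_0$.

\begin{lemma}\label{lem:pencil}
For any $n$, let $\mathcal E$ be a two-dimensional space of vectors of one parity. If the vectors $\gamma(v)\psi$, for $v\in\CC^{2n}$ and $\psi\in\mathcal E$, span a space of dimension at most $2n$, then $\mathcal E$ contains a Gaussian vector.
\end{lemma}

\begin{proof}
The annihilator $\{v:\gamma(v)\psi=0\}$ of a nonzero vector is isotropic, so in a suitable frame it is spanned by some of the $a_i$. Its dimension is thus at most $n$. On at most two modes, every nonzero vector of definite parity is Gaussian. Hence a vector of definite parity whose annihilator has dimension at least $n-2$ is Gaussian.

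We induct on $n$, starting from $n=2$. Some map in the pencil $v\mapsto\gamma(v)\psi$, $\psi\in\mathcal E$, is singular. So we may assume $\mathcal E=\Span(\psi,\ \psi_0+a_n^\dagger\psi_1)$, where $\psi,\psi_0,\psi_1$ live on the first $n-1$ modes. If $\psi_1=0$, the span in the hypothesis is the direct sum of $a_n^\dagger\mathcal E$ and the corresponding span on $n-1$ modes, and induction applies. If $\psi_1\neq0$, the projection of the span to the states with mode $n$ occupied has dimension at least $n-1$. Then the vectors $\gamma(v)\psi$ with $v\in\CC^{2n-2}$ span at most $n+1$ dimensions. The annihilator of $\psi$ on $n-1$ modes has dimension at least $n-3$, so $\psi$ is Gaussian.
\end{proof}

\begin{lemma}\label{lem:exact}
If $H\in V$ has the same spectrum as $H_*$, then its top eigenspace contains a Gaussian vector.
\end{lemma}

\begin{proof}
Let $\mathcal E_0,\mathcal E_1$ be the eigenspaces of $\lambda_0,\lambda_1$. They have dimensions $m$ and $mn$, and they split by parity. For a unit vector $\psi\in\mathcal E_0$, \eqref{eq:sumrule} reads
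\begin{equation}\label{eq:tight}
\tr R_\psi(H-\lambda_1)=0.
\end{equation}

\emph{Case 1: $\mathcal E_0$ has one parity.} Each $\gamma_a\psi$ is orthogonal to $\mathcal E_0$, so it lies in $\mathcal E_1$ by \eqref{eq:tight}. Apply \eqref{eq:leak} if $m=1$, and Lemma~\ref{lem:pencil} if $m=2$.

\emph{Case 2: $k$ is even, and $\mathcal E_0$ is spanned by unit vectors $\psi,\psi'$ of opposite parity.} Label them so that the part of $\mathcal E_1$ with the parity of $\psi'$ has dimension at most $n$. Put $p=p(\psi)$ and $\beta=\langle\psi',R_\psi\psi'\rangle\leq2$. By \eqref{eq:leak} and \eqref{eq:tight},
\[
(\lambda_1-\lambda_2)(2p-\beta)\leq(\lambda_0-\lambda_1)\beta.
\]
So $2p\leq3\beta\leq6$ for large $n$. In the natural frame of $\psi$, the vector $\Theta\psi\in\mathcal E_0$ has definite parity and expected particle number $n-p\neq p$. It is therefore a multiple of $\psi'$.

By Markov's inequality, $\psi$ has weight $O(p/n)$ on states with at least $n/2$ particles, and $\psi'$ has weight $O(p/n)$ on states with fewer than $n/2+1$. The operator $\gamma(v)$ changes the particle number by one and has norm at most $\sqrt2|v|$. Hence
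\[
\beta=\max_{|v|=1}|\langle\psi',\gamma(v)\psi\rangle|^2=O(p/n),
\]
with an absolute constant. Together with $2p\leq3\beta$, this forces $p=0$.
\end{proof}

From here on $n$ is fixed, and implied constants may depend on it.

\begin{lemma}\label{lem:approx}
Suppose $d\in D$ is sufficiently close to $H_*$, and the spectrum of $H\in V$ is sufficiently close to that of $H_*$. If the $m(n+1)$ largest eigenvalues of $H$ are within $\eta$ of those of $d$, then some Gaussian unit vector $\varphi$ has $\langle\varphi,H\varphi\rangle\geq\lambda_{\max}(H)-O(\eta)$.
\end{lemma}

\begin{proof}
Choose a Gaussian unit vector $\varphi$ of maximal energy, and work in a frame where it is the vacuum. Put $e:=\lambda_{\max}(H)-\langle\varphi,H\varphi\rangle$ and $\tau:=\|H-H_*\|$. By Lemma~\ref{lem:exact} and compactness, $e$ is as small as we like. So is $\tau$, since
\[
\tau^2=\|H\|^2-2\langle\varphi,H\varphi\rangle+\|H_*\|^2.
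\]

Let $\Pi$ project onto the states with at most $q+1$ particles, and compress $H$ to the range of $\Pi$. The largest eigenvalue $\lambda$ of the compression is simple and separated from the rest. It has an even unit eigenvector $\psi=\varphi+O(\sqrt e)$. Since $H\varphi$ lies in the range of $\Pi$ and $H_*$ commutes with $\Pi$,
\begin{equation}\label{eq:residual}
(H-\lambda)\psi=(1-\Pi)(H-H_*)(\psi-\varphi)=O(\tau\sqrt e).
\end{equation}
For even $k$, the range of $\Pi$ and its image under $\Theta$ are orthogonal, are not coupled by $H$, and carry compressions with the same spectrum.

Write $H$ in block form with respect to the span of $\psi$, together with $\Theta\psi$ if $k$ is even. The first diagonal block is the scalar $\lambda$. The second is below $\lambda$ by a fixed amount, and the off-diagonal block is $O(\tau\sqrt e)$. Hence
\begin{equation}\label{eq:lambda}
0\leq\lambda_{\max}(H)-\lambda=O(\tau^2e).
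\end{equation}

The vectors $\gamma_a\psi$ lie in the odd part of the range of $\Pi$. Let $\zeta_1,\dots,\zeta_n$ be the largest eigenvalues of the compression there. The others are smaller by at least a fixed $g>0$. Using \eqref{eq:sumrule}, \eqref{eq:leak}, $R_\psi\leq2$ and $\tr R_\psi=2n$, we get
\[
2(n-q)\lambda=\tr R_\psi H\leq2\sum_i\zeta_i-2g\,p(\psi).
\]
By Cauchy interlacing, applied to both compressions together when $k$ is even, $\sum\zeta_i$ is at most the sum of the one-particle energies of $d$ plus $n\eta$. This is $(n-q)\lambda_{\max}(H)+O(\eta)$. With \eqref{eq:lambda} we obtain $p(\psi)=O(\eta+\tau^2e)$.

The vacuum $\varphi'$ of the natural frame of $\psi$ satisfies $|\varphi'-\psi|^2\leq2p(\psi)$, for a suitable phase. By \eqref{eq:residual}, its energy is $\lambda-O(p(\psi)+\tau^2e)$. The maximality of $\varphi$ now gives $e=O(\eta+\tau^2e)$. Since $\tau$ is small, $e=O(\eta)$.
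\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
By Lemma~\ref{lem:approx}, we may assume that the vacuum entry of $H$ is $E_{\vac}(d)+O(\eta)$. Then $H$ is close to $H_*$. Using $U(n)\subset O(N)$, diagonalize the compression of $H$ to the one-particle space, with its entries in the same order as the one-particle energies of $d$. Write $H=d+\delta+x$, with $\delta$ diagonal and $x$ of zero diagonal.

The compression of $H$ to the states with at most one particle is now diagonal, by parity. For even $k$ we include the opposite states $-s$, here and below. Interlacing gives $E_s(\delta)\leq\eta$ for each one-particle state $s$. These $n$ numbers add up to $(n-q)E_{\vac}(\delta)=O(\eta)$, so each is $O(\eta)$. Therefore
\begin{equation}\label{eq:rows}
\sum_I\delta_I=O(\eta),\qquad\sum_{I\ni i}\delta_I=O(\eta)\quad(i\in[n]).
\end{equation}

On $j$-particle states with $j\leq k$, the energy $E_s(d(c))=\sum_ic_is_i\,e_{k-1}\bigl((s_l)_{l\neq i}\bigr)$ is an affine function of the sum of the $c_i$ over the occupied modes. Its slope is nonzero, by \eqref{eq:ek} for $e_{k-1}$. So, for small $t$, the states with at most $k$ particles can be listed as $s^1,\dots,s^L$ so that the numbers
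\[
v_l:=E_{s^l}\bigl(H_*+t\,d(c)\bigr)
\]
are positive and strictly decreasing. For $d$ close enough to $H_*+t\,d(c)$, the same states carry the $mL$ largest eigenvalues of $d$, in the same order. Ky Fan's inequality gives
\[
\Sigma_l:=\sum_{l'\leq l}E_{s^{l'}}(\delta)\leq l\eta\qquad(1\leq l\leq L).
\]

By symmetry, the sum of $E_s(\delta)$ over all $j$-particle states is a linear combination of the quantities in \eqref{eq:rows}. So is the sum over those in which a given mode is occupied. Hence, with $v_{L+1}:=0$,
\[
\sum_l(v_l-v_{l+1})\Sigma_l=\sum_lv_lE_{s^l}(\delta)=O(\eta).
\]
The coefficients on the left are positive, so every $\Sigma_l$ is $O(\eta)$, and so is every $E_{s^l}(\delta)$. A polynomial of degree $k$ is determined by its values on the states with at most $k$ particles. Thus $\delta=O(\eta)$. Finally, $\|x\|^2=\|H\|^2-\|d+\delta\|^2=O(\eta)$.
\end{proof}

\section{Open questions}\label{sec:open}

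The exponent in our upper bound is very large, while the lower bound only counts parameters.

\begin{question}
Is $\bspec(N,q)=O(N^q)$ for fixed $q$? For $q=4$, from which $N$ onward is it finite?
\end{question}

Rigidity and continuation both use that the competing Hamiltonian is Hermitian. So the theorem does not exclude duals with complex couplings.

\begin{question}
Do the moments $\tr H^p$ generate the field of rational functions on $V_\CC$ that are invariant under $O(N,\CC)$ and transposition?
\end{question}

The sum rule \eqref{eq:sumrule} uses that $H$ is homogeneous in the $\gamma_a$.

\begin{question}
Does Theorem~\ref{thm:main} have an analogue for Hamiltonians with terms of every even degree up to $q$, or for number-conserving Hamiltonians modulo $U(n)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AACH} A.~Anshu, S.~Arunachalam, S.~Chen and Y.~Hwang. Learning SYK Hamiltonians. arXiv:2610.02178, 2026.

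\bibitem{Ban} A.~S.~Bandeira, B.~Blum-Smith, J.~Kileel, J.~Niles-Weed, A.~Perry and A.~S.~Wein. Estimation under group actions: recovering orbits from invariants. \emph{Appl. Comput. Harmon. Anal.} 66, 2023.

\bibitem{Bha} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{BGHR} B.~Blum-Smith, T.~Garcia, R.~Hidalgo and C.~Rodriguez. Degree bounds for fields of rational invariants of $\ZZ/p\ZZ$ and other finite groups. \emph{J. Pure Appl. Algebra} 228, 2024.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{CPR} J.~S.~Cotler, G.~R.~Penington and D.~H.~Ranard. Locality from the spectrum. \emph{Comm. Math. Phys.} 368:1267--1296, 2019. arXiv:1702.06142.

\bibitem{EK} D.~Edidin and J.~Katz. The reflection invariant bispectrum: signal recovery in the dihedral model. Preprint, 2024.

\bibitem{HO} M.~B.~Hastings and R.~O'Donnell. Optimizing strongly interacting fermionic Hamiltonians. arXiv:2110.10701, 2021.

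\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Second edition, Springer, 1976.

\bibitem{MS} J.~Maldacena and D.~Stanford. Remarks on the Sachdev--Ye--Kitaev model. \emph{Phys. Rev. D} 94:106002, 2016.

\bibitem{SY} S.~Sachdev and J.~Ye. Gapless spin-fluid ground state in a random quantum Heisenberg magnet. \emph{Phys. Rev. Lett.} 70:3339, 1993.

\bibitem{SZ} A.~Schmidhuber and A.~Zlokapa. Polynomial-time classical algorithms for mean-field models up to the glass transition. arXiv:2610.06807, 2026.

\end{thebibliography}

\end{document}
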